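\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\tRe}{\operatorname{Re}}
\newcommand{\tIm}{\operatorname{Im}}
\newcommand{\e}[1]{\operatorname{e}\left(#1\right)}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[$GL(4)\times GL(2)$ $L$-functions at special points]{A short proof of the second moment bound for $GL(4)\times GL(2)$ $L$-functions at special points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F66, 11F72, 11N35}
\keywords{Hecke Maass form, moments, large sieve}

\begin{abstract}
We give a short proof of the theorem of Chandee and Li that the second moment of $L(u_j\times\phi,\frac12+it_j)$ over $t_j\le T$ is $O(T^{2+\epsilon})$. Here $\phi$ is a fixed Hecke Maass cusp form for $SL(4,\mathbb Z)$, and $u_j$ runs over the Hecke Maass cusp forms for $SL(2,\mathbb Z)$. The argument passes directly from the Kuznetsov formula to the large sieve for Dirichlet characters. It uses no earlier spectral large sieve, no Voronoi summation, no stationary phase, and no functoriality.
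\end{abstract}

\maketitle

\section{Introduction}

Moments allow one to test the Lindel\"of hypothesis in families where little is known about individual $L$-values. The family in this paper consists of the Rankin-Selberg values $L(u_j\times\phi,\frac12+it_j)$. The form $\phi$ is a fixed Hecke Maass cusp form for $SL(4,\mathbb Z)$, and $(u_j)$ is an orthonormal basis of Hecke Maass cusp forms for $SL(2,\mathbb Z)$ with Laplace eigenvalues $\frac14+t_j^2$, $t_j>0$.

Interest in the points $\frac12+it_j$ goes back to the deformation theory of Phillips and Sarnak \cite{PS}. At these points half of the gamma factors do not grow with $t_j$, so the conductor drops. By means of a large sieve inequality for $\lambda_j(n)n^{it_j}$, Luo \cite{Luo} bounded the sixth and eighth moments of $L(u_j,\frac12+it_j)$ by $T^{9/4+\epsilon}$ and $T^{5/2+\epsilon}$. Young \cite{Young} lowered the first bound to $T^{2+\epsilon}$, and obtained
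$$
\sum_{t_j\le T}\left|L(u_j\times F,\tfrac12+it_j)\right|^2\ll T^{2+\epsilon}
$$
for a fixed form $F$ on $GL(3)$. Chandee and Li \cite{CL} reached $GL(4)$, and our purpose is to give a simple proof of their result.

\begin{thm}[Chandee and Li]\label{thm:main}
For $T\ge1$ and every $\epsilon>0$,
$$
\sum_{t_j\le T}\left|L(u_j\times\phi,\tfrac12+it_j)\right|^2\ll_{\phi,\epsilon}T^{2+\epsilon}.
$$
\end{thm}

We know of three earlier proofs. The original one combines Young's refinement of Luo's sieve with Poisson summation, the $GL(4)$ Voronoi formula, and a long study of the resulting integrals. Qi and Qiao \cite{QQ} removed the Poisson summation by starting from a twisted spectral large sieve of Qi \cite{Qi}. The simplest of the three, and the closest to ours, is due to Liangxun Li \cite{Li}, who also treats short intervals and every degree $d\ge3$. He replaces the Voronoi formula by the second moment of the twists $L(\phi\times\chi,s)$, which he reaches through Plancherel's theorem for the Fourier and Mellin transforms. That idea is central here too, and the credit for it is his. His proof starts from Qi's sieve and has three ranges. One is handled by the spectral large sieve on unit intervals, one by Young's hybrid large sieve, and one by Gauss sums, an oscillatory Mellin integral and the twisted moment. In degree four, all three proofs use a mean square bound for the coefficients $A(1,\ell,n)$ of $\phi$ (Lemma 2.2 of \cite{CL}), which rests on Kim's exterior square lift \cite{Kim}.

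Two observations make most of this unnecessary. First, $L(u_j\times\phi,s)$ is a double series in $\ell$ and $n$, and both variables can be kept inside the square when the Kuznetsov formula is applied. The factor $\ell^{-2it_j}$ then makes different $\ell$ nearly orthogonal on the diagonal, while off the diagonal $\ell$ joins the modulus. As a result the Rankin-Selberg bound suffices, and Kim's theorem is not needed. Second, in degree four one can afford to remove the archimedean oscillation by a single partial summation. This works for all moduli at once, so there are no ranges to distinguish. The outcome is Proposition \ref{prop:sieve}, an inequality for arbitrary coefficients, which we prove directly from the Kuznetsov formula.

In \S\ref{sec:setup} we deduce Theorem \ref{thm:main} from Propositions \ref{prop:sieve} and \ref{prop:twist}, and we outline their proofs in \S\ref{subsec:outline}. Proposition \ref{prop:twist} is proved in \S\ref{sec:twist}, and Proposition \ref{prop:sieve} in \S\ref{sec:kuz} and \S\ref{sec:sieve}.

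\medskip
\noindent{\bf Remarks on notation.} We fix $0<\delta<1/100$ and put $\sigma=\frac12+3\delta$. From now on $\epsilon$ stands for an absolute constant multiple of $\delta$, which may change from line to line. Implied constants may depend on $\phi$ and $\delta$. We write $\e{x}=\exp(2\pi ix)$, and $t\sim T$ means $T<t\le2T$. A star restricts a sum to reduced residues or to primitive characters.

\section{Initial setup}\label{sec:setup}

Let $\lambda_j(n)$ be the Hecke eigenvalues of $u_j$. They are real and satisfy the trivial bound $|\lambda_j(n)|\le d(n)\sqrt n$. Let $A(m_1,m_2,m_3)$ be the Fourier coefficients of $\phi$, with $A(1,1,1)=1$. For $\tRe s$ large and $\chi$ a primitive character modulo $f\ge1$,
\begin{align*}
L(u_j\times\phi,s)&=\sum_{\ell,n\ge1}\frac{A(1,\ell,n)\lambda_j(n)}{(\ell^2n)^s},\\
L(\phi\times\chi,s)&=\sum_{n\ge1}\frac{A(1,1,n)\chi(n)}{n^s}=\prod_p\prod_{i=1}^4\left(1-\frac{\alpha_i(p)\chi(p)}{p^s}\right)^{-1}.
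\end{align*}
We list the standard facts about $\phi$ that we use. The coefficients are multiplicative (Theorem 9.3.11 of \cite{Goldfeld}), so that
\begin{equation}\label{eqn:mult}
A(1,\ell,mk)=A(1,\ell,m)A(1,1,k)\qquad\text{if }(k,\ell m)=1.
\end{equation}
The convergence of the series for $L(\phi\times\widetilde\phi,s)$ in $\tRe s>1$ (\S12.1 of \cite{Goldfeld}) gives
\begin{equation}\label{eqn:RS}
\sum_{\ell,n\ge1}\frac{|A(1,\ell,n)|^2}{(\ell^2n)^{1+\delta}}\ll1.
\end{equation}
Each of the two $L$-functions $L(s)$ above is entire and of polynomial growth in vertical strips. Its completion $\Lambda(s)=\gamma(s)L(s)$ is entire, is bounded in vertical strips, and satisfies
\begin{equation}\label{eqn:FE}
\Lambda(s)=\xi\,\overline{\Lambda(1-\bar s)},\qquad|\xi|=1
\end{equation}
(see \S12.3 of \cite{Goldfeld}, \cite{GJ} and \cite{GS}). With $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$, the factor $\gamma(s)$ is respectively
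$$
\prod_{i=1}^4\Gamma_\R(s+it_j+\mu_i)\Gamma_\R(s-it_j+\mu_i)\qquad\text{or}\qquad f^{2s}\prod_{i=1}^4\Gamma_\R(s+\mu_i),
$$
where the $\mu_i$ depend only on $\phi$ and on the parity of $u_j$ or $\chi$. Finally, $|\alpha_i(p)|\le p^{1/2}$ and $\tRe\mu_i>-\frac12$ (see \cite{LRS} for stronger bounds).

Fix a smooth function $V:[0,\infty)\to[0,1]$ which equals $1$ on $[0,\frac12]$ and vanishes on $[1,\infty)$. We use the approximate functional equation in the following familiar shape (compare Lemma 1 of \cite{Blomer}). A proof is included in Appendix \ref{sec:afe}.

\begin{lem}\label{lem:afe}
Let $Z\ge1$ and $P=Z^{1+\delta}$. Suppose that either
\begin{enumerate}
\item[(i)] $L(\cdot)=L(u_j\times\phi,\cdot)$, $s=\frac12+it_j$ and $t_j^2\le Z$, or
\item[(ii)] $L(\cdot)=L(\phi\times\chi,\cdot)$, $s=\sigma+it$ and $f^2(1+|t|)^2\le Z$.
\end{enumerate}
If $\mathfrak c(n)$ are the Dirichlet coefficients of $L$, then
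$$
|L(s)|^2\ll1+Z^{2\delta}\int_\R\bigg|\sum_n\frac{\mathfrak c(n)V(n/P)}{n^{s+\delta+iv}}\bigg|^2e^{-v^2/2}\,dv.
$$
\end{lem}

The theorem will follow from two propositions. The first compares the spectral family with a $GL(1)$ family, and does not involve $\phi$.

\begin{prop}\label{prop:sieve}
Let $T\ge2$ and $T^2\le P\le T^3$. For any complex numbers $a(\ell,n)$ supported on $\ell^2n\le P$,
$$
\sum_{t_j\sim T}\bigg|\sum_{\ell,n}\frac{a(\ell,n)\lambda_j(n)}{(\ell^2n)^{it_j}}\bigg|^2\ll P^{1+\epsilon}\left(\|a\|^2+\mathcal E(a)\right),
$$
where $\|a\|^2=\sum_{\ell,n}|a(\ell,n)|^2$ and
$$
\mathcal E(a)=\sum_\ell\sum_{q\le P}\frac1{q^2}\sum_{b\bmod q}\int_{-P}^P\bigg|\sum_n\frac{a(\ell,n)}{n^{\delta+it}}\e{\frac{bn}q}\bigg|^2\frac{dt}{1+t^2}.
$$
\end{prop}

The second concerns the additive twists
$$
D_\ell(s,b/q)=\sum_{n\ge1}\frac{A(1,\ell,n)}{n^s}\e{\frac{bn}q},
$$
where $b$ need not be coprime to $q$.

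\begin{prop}\label{prop:twist}
Each $D_\ell(s,b/q)$ continues holomorphically to $\tRe s>\frac12+\delta$, with polynomial growth in vertical strips. For $X\ge2$,
$$
\sum_{\ell\le X}\sum_{q\le X}\frac1{\ell^2q^2}\sum_{b\bmod q}\int_{-X}^X|D_\ell(\sigma+it,b/q)|^2\frac{dt}{1+t^2}\ll X^\epsilon.
$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It is enough to treat $t_j\sim T$ with $T\ge5$. Take $Z=4T^2$ and $P=Z^{1+\delta}$, so that $T^2\le P\le T^3$, and put
$$
a_v(\ell,n)=\frac{A(1,\ell,n)V(\ell^2n/P)}{(\ell^2n)^{1/2+\delta+iv}}.
$$
We have $\|a_v\|\ll1$ by \eqref{eqn:RS}, and there are $O(T^2)$ forms with $t_j\sim T$. So Lemma \ref{lem:afe} and Proposition \ref{prop:sieve} give
\begin{equation}\label{eqn:reduce}
\sum_{t_j\sim T}\left|L(u_j\times\phi,\tfrac12+it_j)\right|^2\ll T^{2+\epsilon}\int_\R\left(1+\mathcal E(a_v)\right)e^{-v^2/2}\,dv.
\end{equation}
The Mellin transform $\widetilde V(w)$ is holomorphic in $\tRe w>0$ and decays rapidly as $|\tIm w|\to\infty$. By Mellin inversion and a shift of contour, the sum over $n$ in $\mathcal E(a_v)$ equals
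$$
\frac1{2\pi i}\int_{(\delta)}\frac{\widetilde V(w)P^w}{\ell^{1+2\delta+2iv+2w}}\,D_\ell\left(\tfrac12+2\delta+it+iv+w,b/q\right)dw.
$$
By Cauchy-Schwarz, the square of its modulus is
$$
\ll\frac{P^{2\delta}}{\ell^2}\int_\R\left|D_\ell(\sigma+i(t+u+v),b/q)\right|^2|\widetilde V(\delta+iu)|\,du.
$$
Now use $1+(t+u+v)^2\le3(1+t^2)(1+u^2)(1+v^2)$, and for each $u$ apply Proposition \ref{prop:twist} with $X=P+|u|+|v|$. This yields $\mathcal E(a_v)\ll P^\epsilon(1+|v|)^{2+\epsilon}$. Hence \eqref{eqn:reduce} is $\ll T^{2+\epsilon}$, and the theorem follows because $\delta$ is arbitrarily small.
\end{proof}

\subsection{Outline of the proofs of the propositions}\label{subsec:outline}
In this outline only, take $\ell=1$ and ignore factors $T^\epsilon$. After the Kuznetsov formula, the variables $n_1,n_2$ are coupled through
$$
S(n_1,n_2;c)\,\e{\frac{n_1e^r+n_2e^{-r}}c},\qquad c\le\frac PT,\quad|r|\le\frac1T.
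$$
They separate when the Kloosterman sum is opened. Since $e^r$ is close to $1$, we are left with $T^2$ times the integral of $|\sum_na(1,n)\e{nx}|^2$ over arcs of radius $1/(cT)$ about the fractions $b/c$. Partial summation takes us to the center of each arc, with a factor $P/(cT)^2$. This is the weight $P/q^2$ in Proposition \ref{prop:sieve}, and the weight $1/(1+t^2)$ comes from the Mellin transform of a partial sum.

The harmonics with $q\sim F$ and $|t|\sim U$ are thus weighted by $(FU)^{-2}$. The corresponding twists of $\phi$ are Dirichlet polynomials of length $(FU)^2$, so the large sieve bounds their second moment by $(FU)^2$. The two exponents match because $\phi$ has degree four.

\section{Additive twists on average}\label{sec:twist}

We prove Proposition \ref{prop:twist} by expressing the additive twists through multiplicative ones. Since $b$ runs over all residues, orthogonality does this without Gauss sums. The factorization of $n$ below is a common device; see for instance \cite{Blomer} and \cite{QQ}.

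\begin{lem}\label{lem:char}
The series $D_\ell(s,b/q)$ has the continuation stated in Proposition \ref{prop:twist}. For $\tRe s>\frac12+\delta$,
$$
\sum_{b\bmod q}|D_\ell(s,b/q)|^2\ll(\ell q)^\epsilon R_\ell\sum_{f|q}\frac q{\varphi(f)}\ \sumstar_{\chi\bmod f}|L(\phi\times\chi,s)|^2,
$$
where $R_\ell=\sum_{m\ge1}|A(1,\ell,m)|^2m^{-1-\delta}$.
\end{lem}

\begin{proof}
Write $n=mk$ with $m|(\ell q)^\infty$ and $(k,\ell q)=1$. For $\tRe s$ large, \eqref{eqn:mult} gives
\begin{equation}\label{eqn:factor}
D_\ell(s,b/q)=\sum_{m|(\ell q)^\infty}\frac{A(1,\ell,m)}{m^s}E_m(b),\qquad E_m(b)=\sum_{(k,\ell q)=1}\frac{A(1,1,k)}{k^s}\e{\frac{bmk}q}.
\end{equation}
Fix $m$ and put $q'=q/(q,m)$. For a character $\psi$ modulo $q'$, let
$$
L_\psi=\sum_{(k,\ell q)=1}A(1,1,k)\psi(k)k^{-s}.
$$
If $\psi$ is induced by the primitive character $\chi$ modulo $f$, then $L_\psi$ is $L(\phi\times\chi,s)$ with the Euler factors at $p|\ell q$ removed. So it is entire, and for $\tRe s\ge\frac12$ we have
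$$
|L_\psi|\le|L(\phi\times\chi,s)|\prod_{p|\ell q}16\ll(\ell q)^\epsilon|L(\phi\times\chi,s)|.
$$
Sorting $k$ into residue classes modulo $q'$ gives
$$
E_m(b)=\sumstar_{x\bmod q'}\e{\frac{bmx}q}\frac1{\varphi(q')}\sum_{\psi\bmod q'}\overline\psi(x)L_\psi,
$$
which continues $E_m(b)$ to all $s$. The residues $mx$ are distinct modulo $q$. Thus orthogonality in $b$, and then in $x$, shows for $\tRe s\ge\frac12$ that
\begin{equation}\label{eqn:Em}
\sum_{b\bmod q}|E_m(b)|^2=\frac q{\varphi(q')}\sum_{\psi\bmod q'}|L_\psi|^2\ll(\ell q)^\epsilon\sum_{f|q}\frac q{\varphi(f)}\ \sumstar_{\chi\bmod f}|L(\phi\times\chi,s)|^2,
\end{equation}
since $\varphi(f)\le\varphi(q')$ for $f|q'$. This bound is independent of $m$. For $\tRe s\ge\frac12+\delta$, Cauchy-Schwarz gives
$$
\bigg(\sum_{m|(\ell q)^\infty}\frac{|A(1,\ell,m)|}{m^{\tRe s}}\bigg)^2\le R_\ell\prod_{p|\ell q}(1-p^{-\delta})^{-1}\ll(\ell q)^\epsilon R_\ell.
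$$
So the sum over $m$ in \eqref{eqn:factor} converges locally uniformly there, which gives the continuation. The stated bound follows from \eqref{eqn:Em} and Minkowski's inequality, and it implies the polynomial growth.
\end{proof}

The next estimate is standard. Its analogue on the critical line is Lemma 2.8 of \cite{Li}.

\begin{lem}\label{lem:moment}
For $F,U\ge1$,
$$
\sum_{f\le F}\ \sumstar_{\chi\bmod f}\int_{-U}^U|L(\phi\times\chi,\sigma+it)|^2\,dt\ll(FU)^{2+\epsilon}.
$$
\end{lem}

\begin{proof}
Gallagher's large sieve \cite{Gal} states that for any complex numbers $y_n$,
$$
\sum_{f\le F}\ \sumstar_{\chi\bmod f}\int_{-U}^U\bigg|\sum_{n\le N}y_n\chi(n)n^{-it}\bigg|^2dt\ll(F^2U+N)\sum_{n\le N}|y_n|^2.
$$
Apply Lemma \ref{lem:afe} with $Z=4F^2U^2$. For each $v$, use the large sieve with $N=Z^{1+\delta}$ and $y_n=A(1,1,n)V(n/N)n^{-\sigma-\delta-iv}$. By \eqref{eqn:RS} we have $\sum|y_n|^2\ll1$, and the lemma follows.
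\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:twist}]
By \eqref{eqn:RS}, $\sum_{\ell\le X}R_\ell/\ell^2\ll X^\epsilon$. Also, for $f\le X$,
$$
\sum_{\substack{q\le X\\ f|q}}\frac1{q\,\varphi(f)}\ll\frac{X^\epsilon}{f^2}.
$$
By Lemma \ref{lem:char}, the sum in the proposition is therefore
$$
\ll X^\epsilon\sum_{f\le X}\ \sumstar_{\chi\bmod f}\int_{-X}^X\frac{|L(\phi\times\chi,\sigma+it)|^2}{f^2(1+t^2)}\,dt.
$$
There are $O(\log^2X)$ dyadic ranges for $f$ and $1+|t|$, and each contributes $O(X^\epsilon)$ by Lemma \ref{lem:moment}.
\end{proof}

\section{Setting up the Kuznetsov formula}\label{sec:kuz}

Write $u_j(x+iy)=\sqrt y\sum_{n\ne0}\rho_j(n)K_{it_j}(2\pi|n|y)\e{nx}$, and let $\omega_j=|\rho_j(1)|^2/\cosh(\pi t_j)$. By Theorem 2 of Iwaniec \cite{Iw},
\begin{equation}\label{eqn:omega}
\omega_j\gg t_j^{-\delta}.
\end{equation}
Let $\eta_t(n)=\sum_{d_1d_2=n}(d_1/d_2)^{it}$, which is real for real $t$, and let
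$$
S(n_1,n_2;c)=\sumstar_{y\bmod c}\e{\frac{yn_1+\bar yn_2}c}.
$$
The following is Theorem 1 of Kuznetsov \cite{Kuz}.

\begin{thm}\label{thm:kuz}
Let $\Phi$ be even, holomorphic in $|\tIm t|\le\frac34$, and $O((1+|t|)^{-3})$ there. For $n_1,n_2\ge1$,
\begin{multline*}
\sum_j\omega_j\Phi(t_j)\lambda_j(n_1)\lambda_j(n_2)+\frac1\pi\int_\R\Phi(t)\frac{\eta_t(n_1)\eta_t(n_2)}{|\zeta(1+2it)|^2}\,dt\\
=\mathbf 1_{n_1=n_2}H_0+\sum_{c\ge1}\frac{S(n_1,n_2;c)}cH\left(\frac{4\pi\sqrt{n_1n_2}}c\right),
\end{multline*}
where
$$
H_0=\frac1{\pi^2}\int_\R\Phi(t)\,t\tanh(\pi t)\,dt,\qquad H(x)=\frac{2i}\pi\int_\R J_{2it}(x)\frac{\Phi(t)\,t}{\cosh(\pi t)}\,dt.
$$
\end{thm}

As in \cite{Qi}, we express $H$ as an integral of $\cos(x\cosh r)$. We choose the weight in that integral first and define the spectral weight from it, so that the formula is exact and the integral has compact support.

Write $\widehat g(t)=\int_\R g(r)e^{2itr}\,dr$. Fix a smooth, even, nonzero function $g_0\ge0$ supported in $[-\frac18,\frac18]$, and let $g=g_0*g_0$. Then $\widehat g=\widehat{g_0}^2$ is nonnegative on $\R$ and positive on $[-2,2]$. Fix an integer $K\ge1+4/\delta$, and for $T\ge2$ put
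$$
\kappa(r)=(-1)^KT^2g^{(2K)}(Tr),\qquad h(t)=\frac{\widehat\kappa(t)}{t\tanh(\pi t)}=\frac{T\,(2t/T)^{2K}\,\widehat g(t/T)}{t\tanh(\pi t)}.
$$
The function $\kappa$ is even, is $O(T^2)$, and is supported in $|r|\le1/(4T)$. The function $h$ is even, holomorphic in $|\tIm t|<1$, and rapidly decreasing in $|\tIm t|\le\frac34$. Moreover $h\ge0$ on $\R$, and $h(t)\gg1$ for $t\sim T$.

\begin{lem}\label{lem:bessel}
Let $\theta\in\R$ and $\Phi(t)=h(t)\cos(2\theta t)$. Then $H_0=\kappa(\theta)/\pi$, and for $x>0$,
\begin{equation}\label{eqn:H}
H(x)=\frac2\pi\int_\R\kappa(r)\cos(x\cosh(r+\theta))\,dr.
\end{equation}
If $x\cosh\theta\le Y$, then
\begin{equation}\label{eqn:Hbound}
H(x)\ll T^{1-2K}\left(Y^2+Y^{2K}\right).
\end{equation}
\end{lem}

\begin{proof}
Fourier inversion reads $\int_\R\widehat\kappa(t)\cos(2tr)\,dt=\pi\kappa(r)$, and this gives $H_0$. The Mehler-Sonine integral (\S6.21 of \cite{Watson}) gives
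$$
J_{2it}(x)-J_{-2it}(x)=-\frac{2i}\pi\sinh(\pi t)\int_\R\cos(x\cosh r)\cos(2tr)\,dr.
$$
For $R\ge1$, the part of this integral with $|r|>R$ is $O_x((1+|t|)e^{-R})$ by one integration by parts. We may therefore change the order of integration, and obtain
\begin{align*}
H(x)&=\frac2{\pi^2}\int_\R\cos(x\cosh r)\int_\R\widehat\kappa(t)\cos(2\theta t)\cos(2tr)\,dt\,dr\\
&=\frac1\pi\int_\R\cos(x\cosh r)\left(\kappa(r-\theta)+\kappa(r+\theta)\right)dr.
\end{align*}
This is \eqref{eqn:H}, since $\kappa$ is even.

For $|r|\le1$, the function $\beta(r)=x\cosh(r+\theta)$ and all its derivatives are $O(Y)$. In the $2K$-th derivative of $\cos\beta$, one term is $-\beta^{(2K)}\sin\beta\ll Y^2$. Every other term is a bounded multiple of a product of between $2$ and $2K$ derivatives of $\beta$. So this derivative is $O(Y^2+Y^{2K})$, and \eqref{eqn:Hbound} follows on integrating \eqref{eqn:H} by parts $2K$ times.
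\end{proof}

\section{Proof of Proposition \ref{prop:sieve}}\label{sec:sieve}

We first record the partial summation step, which is in the spirit of Gallagher's lemma \cite{Gal}.

\begin{lem}\label{lem:partial}
For $N\ge1$, $B>0$ and any complex numbers $y_n$,
$$
\int_{-B}^B\bigg|\sum_{n\le N}y_n\e{n\beta}\bigg|^2d\beta\ll(B+B^2N)N^{2\delta}\int_\R\bigg|\sum_{n\le N}\frac{y_n}{n^{\delta+it}}\bigg|^2\frac{dt}{1+t^2}.
$$
\end{lem}

\begin{proof}
Let $M(x)=\sum_{n\le\min(x,N)}y_n$. Then
$$
\sum_{n\le N}y_n\e{n\beta}=M(N)\e{N\beta}-2\pi i\beta\int_0^NM(x)\e{x\beta}dx.
$$
By Plancherel's theorem, and because $M$ is constant on $[N,2N]$, the left side of the lemma is
$$
\ll B|M(N)|^2+B^2\int_0^N|M(x)|^2\,dx\ll(B+B^2N)N^{2\delta}\int_0^\infty\frac{|M(x)|^2}{x^{1+2\delta}}\,dx.
$$
For $\tRe s=\delta$ we have $\int_0^\infty M(x)x^{-s-1}\,dx=s^{-1}\sum_{n\le N}y_nn^{-s}$. Plancherel's theorem for the Mellin transform completes the proof.
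\end{proof}

Given $(\ell_1,n_1)$ and $(\ell_2,n_2)$ in the support of $a$, apply Theorem \ref{thm:kuz} with
$$
\Phi(t)=h(t)\cos(2\theta t),\qquad\theta=\frac12\log\frac{\ell_1^2n_1}{\ell_2^2n_2}.
$$
Multiply by $a(\ell_1,n_1)\overline{a(\ell_2,n_2)}$ and sum over all four variables. The cusp forms contribute
$$
\frac12\sum_\pm\sum_j\omega_jh(t_j)\bigg|\sum_{\ell,n}a(\ell,n)\lambda_j(n)(\ell^2n)^{\pm it_j}\bigg|^2.
$$
The continuous spectrum contributes an integral of the same shape, which is nonnegative. By \eqref{eqn:omega} and the properties of $h$, it remains to show that the geometric side is $\ll P^{1+\epsilon}(\|a\|^2+\mathcal E(a))$. Note that for $x=4\pi\sqrt{n_1n_2}/c$,
\begin{equation}\label{eqn:phase}
x\cosh(r+\theta)=2\pi\left(n_1\frac{\ell_1e^r}{c\ell_2}+n_2\frac{\ell_2e^{-r}}{c\ell_1}\right).
\end{equation}

\subsection{Contribution of the diagonal}
By Lemma \ref{lem:bessel}, this is
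$$
\frac1\pi\sum_n\sum_{\ell_1,\ell_2}a(\ell_1,n)\overline{a(\ell_2,n)}\,\kappa\left(\log\frac{\ell_1}{\ell_2}\right).
$$
Since $\ell_1,\ell_2\le\sqrt P$, only terms with $|\ell_1-\ell_2|\le\sqrt P/T$ occur. The sum is therefore
$$
\ll T^2\bigl(1+\sqrt P/T\bigr)\|a\|^2\ll P\|a\|^2.
$$

\subsection{Contribution of the Kloosterman sums}
Put $Q=PT^{\delta-1}$. By \eqref{eqn:phase} we may take $Y=4\pi P/(c\ell_1\ell_2)$ in \eqref{eqn:Hbound}. If $c\ell_1\ell_2>Q$, then $Y\ll T^{1-\delta}$, and so
$$
H(x)\ll Y^2T^{-1-(2K-2)\delta}\ll P^2T^{-9}c^{-2}.
$$
We have $|S(n_1,n_2;c)|\le c$, and the support of $a$ has at most $2P$ elements. Hence the terms with $c\ell_1\ell_2>Q$ contribute $\ll P^3T^{-9}\|a\|^2\le\|a\|^2$.

In the other terms we insert \eqref{eqn:H} and \eqref{eqn:phase}, and open the Kloosterman sum. With $G_\ell(z)=\sum_na(\ell,n)\e{nz}$, their total is
$$
\mathcal K=\frac1\pi\sum_\pm\sum_{c\ell_1\ell_2\le Q}\frac1c\ \sumstar_{y\bmod c}\int_\R\kappa(r)\,G_{\ell_1}\left(\frac yc\pm\frac{\ell_1e^r}{c\ell_2}\right)\overline{G_{\ell_2}\left(-\frac{\bar y}c\mp\frac{\ell_2e^{-r}}{c\ell_1}\right)}\,dr.
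$$
Apply the inequality
$$
2|G_{\ell_1}G_{\ell_2}|\le\frac{\ell_1}{\ell_2}|G_{\ell_1}|^2+\frac{\ell_2}{\ell_1}|G_{\ell_2}|^2.
$$
The two resulting sums are exchanged by $(\ell_1,\ell_2,y,r,\pm)\mapsto(\ell_2,\ell_1,-\bar y,-r,\mp)$. Thus
$$
\mathcal K\ll T^2\sum_\pm\sum_{c\ell_1\ell_2\le Q}\ \sum_{y\bmod c}\int_{|r|\le\frac1{4T}}\left|G_{\ell_1}\left(\frac{y\ell_2\pm\ell_1}{c\ell_2}\pm\frac{\ell_1(e^r-1)}{c\ell_2}\right)\right|^2\frac{\ell_1\,dr}{c\ell_2}.
$$
Here we have moved the phase at $r=0$ into the fraction. For $\ell_1=\ell_2=1$ this is a device of Luo \cite{Luo2}, also used in \cite{IL}, \cite{Young} and \cite{Qi}.

Now set
$$
\ell=\ell_1,\qquad q=c\ell_2,\qquad b=y\ell_2\pm\ell_1,\qquad\beta=\pm\frac{\ell(e^r-1)}q.
$$
Each $q\le Q$ arises from $d(q)\ll P^\epsilon$ pairs $(c,\ell_2)$. For a given pair and sign, distinct $y$ modulo $c$ give distinct $b$ modulo $q$. Also $|\beta|\le\ell/(qT)$ and $|d\beta/dr|\asymp\ell/q$. By positivity,
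$$
\mathcal K\ll P^\epsilon T^2\sum_{\ell q\le Q}\ \sum_{b\bmod q}\int_{|\beta|\le\ell/(qT)}\left|G_\ell\left(\frac bq+\beta\right)\right|^2d\beta.
$$

We apply Lemma \ref{lem:partial} with $y_n=a(\ell,n)\e{bn/q}$, $N=P/\ell^2$ and $B=\ell/(qT)$. The condition $\ell q\le Q$ says that $BN\ge T^{-\delta}$, so
$$
T^2(B+B^2N)\ll T^{2+\delta}B^2N=\frac{T^\delta P}{q^2}.
$$
Since $Q\le P$, we arrive at
$$
\mathcal K\ll P^{1+\epsilon}\sum_\ell\sum_{q\le P}\frac1{q^2}\sum_{b\bmod q}\int_\R\bigg|\sum_n\frac{a(\ell,n)}{n^{\delta+it}}\e{\frac{bn}q}\bigg|^2\frac{dt}{1+t^2}.
$$
The range $|t|\le P$ gives $P^{1+\epsilon}\mathcal E(a)$. For $|t|>P$ we bound the square by $P\sum_n|a(\ell,n)|^2$, so this range gives $\ll P^{1+\epsilon}\|a\|^2\sum_{q\le P}1/q\ll P^{1+\epsilon}\|a\|^2$. This proves Proposition \ref{prop:sieve}. \qed

\appendix
\section{Proof of Lemma \ref{lem:afe}}\label{sec:afe}

We follow Theorem 5.3 and Proposition 5.4 of \cite{IK}. Let
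$$
I(s')=\frac1{2\pi i}\int_{(3)}\Lambda(s'+z)e^{z^2}\frac{dz}z.
$$
Moving the contour to $\tRe z=-3$ and using \eqref{eqn:FE} gives $\Lambda(s)=I(s)+\xi\,\overline{I(1-\bar s)}$. It suffices to bound $I(s')/\gamma(s)$ for $s'\in\{s,1-\bar s\}$. In every case $s-s'$ is $0$ or $6\delta$.

By \eqref{eqn:RS} and the trivial bound for $\lambda_j(n)$, we have $\mathfrak c(n)\ll n^2$ uniformly in $u_j$ and $\chi$. Expanding the Dirichlet series and putting $z=w+s-s'$, we get
$$
\frac{I(s')}{\gamma(s)}=\sum_n\frac{\mathfrak c(n)}{2\pi i}\int_{(C)}\frac{\gamma(s+w)}{\gamma(s)}\,n^{-s-w}\,\frac{e^{z^2}}z\,dw.
$$
Any $C>0$ is allowed in each term, because $\tRe\mu_i>-\frac12$. For $w=C+iv$, Stirling's formula gives
$$
\frac{\gamma(s+w)}{\gamma(s)}\,\frac{e^{z^2}}z\ll_CZ^Ce^{-v^2/2}.
$$
Indeed, in case (i) the four factors at $s+it_j+\mu_i$ contribute $t_j^{2C}e^{O_C(|w|)}$, and the four at $s-it_j+\mu_i=\frac12+\mu_i$ contribute $e^{O_C(|w|)}$. In case (ii) the quotient of gamma factors is $\ll_C(f(1+|t|))^{2C}e^{O_C(|w|)}$.

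Insert $1=V(n/P)+(1-V(n/P))$ in the sum over $n$. In the second part $n>P/2$, and the choice $C=3+3/\delta$ shows that this part is $\ll Z^CP^{3-C}=1$. In the first part take $C=\delta$. Then
$$
L(s)\ll1+Z^\delta\int_\R\bigg|\sum_n\frac{\mathfrak c(n)V(n/P)}{n^{s+\delta+iv}}\bigg|e^{-v^2/2}\,dv,
$$
and the lemma follows from Cauchy-Schwarz. \qed

\end{document}
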